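\documentclass[11pt,letterpaper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{introK}{Theorem \ref{KubotaMulti}}
\newtheorem*{introD}{Theorem \ref{DirichletMulti}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\res}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{A short proof of the functional equations of\\ axiomatic multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sawin and Whitehead showed that axiomatic multiple Dirichlet series over $\F_q(T)$ satisfy functional equations of Kubota type and of Dirichlet type. We give a short elementary proof of both, in global and local form, with the same scattering matrices and denominators. The Euclidean algorithm takes the place of metaplectic Eisenstein series, and the passage from local to global equations reduces to the Chinese remainder theorem. Beyond the axioms, we need only classical facts about Gauss sums over finite fields.
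\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The meromorphic continuation of a multiple Dirichlet series, and hence its use for moments of $L$-functions, rests on its functional equations. For Weyl group multiple Dirichlet series, the local equations can be built into the definition \cite{CG}. The axiomatic series were introduced by Diaconu and Pa\c{s}ol \cite{DP} and Whitehead \cite{Wh} for quadratic characters, and by Sawin \cite{Sa} in general. Their definition involves no functional equation, local or global.

Sawin and Whitehead \cite{SW} proved that these series satisfy two kinds of functional equation. Their proof has three stages. They first evaluate the coefficients when the product of all but one of the arguments is squarefree. They then recognize the resulting one-variable series as Dirichlet $L$-functions or as Kubota series, whose functional equations come from metaplectic Eisenstein series \cite{Ho,Pa}. Finally they remove the squarefree hypothesis by induction. The last stage uses auxiliary series of higher rank, together with matrix factorizations in the Kubota case and a long root number computation in the Dirichlet case. Hase-Liu \cite{HL} proved the Dirichlet equation with perverse sheaves. We know of no other proof of the Kubota equation.

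Our proof keeps the comparison of weights that drives the induction in \cite{SW}, and removes most of what surrounds it. The only coefficients evaluated in advance are those of rank one, and that evaluation takes a paragraph. There are no auxiliary ranks, Eisenstein series or sheaves, and the scattering matrices play no part in the induction.

\subsection{Axiomatic Multiple Dirichlet Series}

Let $q$ be a power of an odd prime $p$, let $\chi$ be a character of $\F_q^*$ of even order $n$, and let $\xi=\chi^{n/2}$. Primes of $\F_q[T]$ are monic, and $|h|=q^{\deg h}$. For $h$ monic and $\lambda$ a character of $\F_q^*$, extended by $\lambda(0)=0$, put
\[
\Res(f,h)=\prod_{h(\beta)=0}f(\beta),\qquad \res fh_\lambda=\lambda(\Res(f,h)).
\]
If $f$ is also monic, we have the reciprocity law $\Res(f,h)=(-1)^{\deg f\deg h}\Res(h,f)$. Let $\psi(c)=e^{2\pi\sqrt{-1}\,\mathrm{Tr}_{\F_q/\F_p}(c)/p}$ and $g_\lambda=\sum_{c\neq0}\lambda(c)\psi(c)$.

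Let $M$ be a symmetric $r\times r$ matrix of integers modulo $n$, represented in $[0,n)$. The coefficients $a(f_1,\dots,f_r)=a(f_1,\dots,f_r;q,\chi,M)$ are indexed by monic polynomials. They come with a finite family of integers $c_l$ and $q$-Weil numbers $\alpha_l$ for each $(d_1,\dots,d_r)$. Replacing $(q,\chi)$ by $(q^k,\chi\circ\mathrm{Norm})$ replaces each $\alpha_l$ by $\alpha_l^k$. The axioms are the following.
\begin{enumerate}
\item If $f_1\cdots f_r$ is coprime to $g_1\cdots g_r$, then
\[
a(f_1g_1,\dots,f_rg_r)=a(f_1,\dots,f_r)\,a(g_1,\dots,g_r)\prod_{i\le j}\res{f_i}{g_j}_\chi^{M_{ij}}\res{g_i}{f_j}_\chi^{M_{ij}}.
\]
\item $a(f_1,\dots,f_r)=1$ if $\sum\deg f_j\le1$.
\item $a(\pi^{d_1},\dots,\pi^{d_r})=\res{\pi'}{\pi}_\chi^{\sum d_jM_{jj}}\sum_lc_l\alpha_l^{\deg\pi}$ for each prime $\pi$, with derivative $\pi'$.
\item $\sum_{\deg f_j=d_j}a(f_1,\dots,f_r)=\sum_lc_l\,q^{\sum d_j}/\overline{\alpha_l}$.
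\item $|\alpha_l|<q^{(\sum d_j-1)/2}$ if $\sum d_j\ge2$.
\end{enumerate}
By \cite[Theorem 1.1]{Sa}, exactly one system of coefficients satisfies them. For $\vec k\in(\Z/n)^r$, the global and local series are
\begin{align*}
Z(\vec x,\vec k;M)&=\sum_{\deg f_j\equiv k_j}a(f_1,\dots,f_r)\prod_jx_j^{\deg f_j},\\
Z_\pi(\vec x,\vec k;M)&=\sum_{d_j\equiv k_j}a(\pi^{d_1},\dots,\pi^{d_r})\prod_jx_j^{d_j\deg\pi}.
\end{align*}

\subsection{Outline and Main Results}

Fix an index $i$. We state the two results briefly here; the scattering matrices are written out where the theorems are proved.

\begin{introK}
Suppose that $\eta=\xi\chi^{M_{ii}}$ has order $m>1$, and that $\chi^{M_{ij}}=\eta^{-n_{ij}}$ with $0\le n_{ij}<m$ for each $j\ne i$. Then the vectors $(Z(\vec x,\vec k;M))_{k_i}$ and $(Z_\pi(\vec x,\vec k;M))_{k_i}$ satisfy explicit functional equations under
\begin{equation}\label{sigmaK}
\sigma_i\colon\quad x_i\mapsto\frac{g_\eta^2}{q^2x_i},\qquad x_j\mapsto x_j\Bigl(\frac{qx_i}{g_\eta}\Bigr)^{n_{ij}}\quad(j\neq i).
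\end{equation}
If $q\equiv3\bmod4$, each coefficient must first be multiplied by $(-1)^{\deg f_i(\deg f_i-1)/2}$.
\end{introK}

When $M_{ii}=0$, let $J=\{j:M_{ij}\ne0\}$. Let $M'=\tau_i(M)$ be the symmetric matrix with
\[
M'_{ij}=-M_{ij},\qquad M'_{jj}=M_{jj}+M_{ij}+\tfrac n2,\qquad M'_{jl}=M_{jl}+M_{ij}+M_{il}\qquad(j,l\in J,\ j\ne l),
\]
and with all other entries those of $M$.

\begin{introD}
Suppose that $M_{ii}=0$. Then explicit functional equations relate the global and local series for $M$ to those for $M'$, under
\begin{equation}\label{sigmaD}
\sigma_i\colon\quad x_i\mapsto\frac1{qx_i},\qquad x_j\mapsto g_{\chi^{M_{ij}}}x_ix_j\quad(j\in J),\qquad x_j\mapsto x_j\quad\text{otherwise}.
\end{equation}
\end{introD}

These are Theorems 3.10, 3.11, 4.7 and 4.8 of \cite{SW}, where the Kubota equation is proved for $q\equiv1\bmod4$. The single variable equations \cite[Theorems 3.9 and 4.6]{SW}, with their denominators, are our Theorems \ref{KubotaSingle} and \ref{DirichletSingle}. The hypothesis $m>1$ is implicit in \cite{SW} and cannot be dropped: for $M=(n/2)$ and $q\equiv 1\bmod 4$ the series is $1+qx$.

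Section \ref{Prelim} contains three short lemmas. One of them isolates the comparison of weights, which is due to \cite{Wh,SW} and goes back to the uniqueness arguments of \cite{DP,Sa}.

In Section \ref{Kubota} we write the Kubota equation as a symmetry of two-term combinations of coefficients. These combinations were found, for local series, by Chinta and Gunnells \cite[\S2]{CG}. Shifted Gauss sum series form a basis of the local solutions; this is the rank one case of a theorem of Friedlander \cite{Fr}, extended by Popa and Walsh \cite{PW}. We reprove both facts. The point is that this basis obeys the same twisted multiplicativity as the axiomatic coefficients. So once the local equations are known, the global series is a linear combination of Kubota series, and we never need the coefficients of the combination. We treat the Kubota series itself by one step of a continued fraction expansion.

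In Section \ref{Dirichlet} we write the Dirichlet equation as an identity of finite Fourier transforms. This identity is due to Hase-Liu \cite{HL}, who generalized an example in \cite{Sa} and proved it geometrically. We obtain it from the axioms.

\section{Notation and Lemmas on Weights and Gauss Sums}\label{Prelim}

We write $h=f_i$, $\vec f=(f_j)_{j\ne i}$, and $a(\vec f,h)$ for the coefficient. For $\vec d=(d_j)_{j\ne i}$, put $\pi^{\vec d}=(\pi^{d_j})_{j\neq i}$ and
\[
A=\sum_{j\ne i}d_j,\qquad v=\sum_{j\ne i}M_{ij}d_j,\qquad v_i=\sum_{j>i}M_{ij}d_j.
\]
The largest power of $\pi$ dividing $f$ is $f_\pi=\pi^{v_\pi(f)}$, and similarly for tuples. The least nonnegative residue of $j$ modulo $m$ is $j\%m$. For a rational function $B$, let $(S^jB)(y)=\frac1n\sum_{\zeta^n=1}\zeta^{-j}B(\zeta y)$; this keeps the exponents congruent to $j$ modulo $n$. Coefficients of power series with negative index are zero. We write $\vec k[\ell]$ for $\vec k$ with $k_i$ replaced by $\ell$.

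For $\alpha\in\F_q((T^{-1}))$, let $\exp(\alpha)$ be the value of $\psi$ at the coefficient of $T^{-1}$, and set
\[
g_\lambda(F,h)=\sum_{\nu\bmod h}\res\nu h_\lambda\exp(F\nu/h).
\]
We have $g_\lambda=-1$ if $\lambda=1$. Otherwise $|g_\lambda|=\sqrt q$ and $g_\lambda g_{\bar\lambda}=\lambda(-1)q$. The Hasse--Davenport relation says that the Gauss sum of $\lambda\circ\mathrm{Norm}$ over $\F_{q^k}$ is $-(-g_\lambda)^k$.

All our inductions run over all the fields $\F_{q^k}$ at once. A quantity defined over each of them \emph{has weights $<c$} if its value over $\F_{q^k}$ is a finite sum $\sum c_l\alpha_l^k$ with $0<|\alpha_l|<q^{c/2}$. We define \emph{weights $>c$} likewise. Multiplication by $q$, by $g_\lambda$ with $\lambda\neq1$, or by $\lambda(-1)$ raises weights by $2$, $1$, or $0$. By Axiom 3, $a(\pi^{\vec d},\pi^e)$ is the same for all linear $\pi$. By Axioms 3--5, if $A+e\ge2$ then
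\begin{equation}\label{weights}
\sum_{\substack{\deg\vec f=\vec d\\ \deg h=e}}a(\vec f,h)\ \text{ has weights }>A+e+1,\qquad
q\,a(T^{\vec d},T^e)\ \text{ has weights }<A+e+1.
\end{equation}
If $A+e=1$, both quantities equal $q$.

Call a tuple of monic polynomials \emph{diagonal} if its entries are powers of one linear prime. If a tuple is not diagonal, its total valuation at every prime is smaller than its total degree.

\begin{lemma}\label{Diagonal}
Let $R$ be a function, defined over every $\F_{q^k}$, on tuples of a fixed nonzero degree. Suppose that $R$ vanishes on the tuples that are not diagonal, and has the value $R_0$ on all the diagonal ones. If $\sum R$ has weights $>c$ and $qR_0$ has weights $<c$, then $R_0=0$.
\end{lemma}
\begin{proof}
We have $\sum R=qR_0$, and the sequences $k\mapsto\alpha^k$ for distinct $\alpha\ne0$ are linearly independent.
\end{proof}

Let $\F_\pi=\F_q[T]/\pi$, and let $\lambda_\pi$ be the character $\lambda\circ\mathrm{Norm}$ of $\F_\pi^*$. Axiom 3 says that the coefficients at $\pi$ are those at the prime $T$ over $\F_\pi$, times a power of $\res{\pi'}\pi_\chi$. Gauss sums behave in the same way. Put
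\[
\theta_\lambda(d)=\xi(-1)^{d(d-1)/2}g_\lambda^d,\qquad\text{so that}\qquad\theta_\lambda(d+d')=\xi(-1)^{dd'}\theta_\lambda(d)\theta_\lambda(d').
\]

\begin{lemma}\label{Lift}
We have $g_\lambda(1,\pi)=\res{\pi'}\pi_\lambda g_{\lambda_\pi}$ and $\theta_\lambda(d\deg\pi)=\res{\pi'}\pi_\xi^d\,\theta_{\lambda_\pi}(d)$.
\end{lemma}
\begin{proof}
By partial fractions, the coefficient of $T^{-1}$ in $\nu/\pi$ is the trace of $\nu/\pi'\in\F_\pi$. This gives the first formula. Let $k=\deg\pi$. The discriminant $(-1)^{\binom k2}\Res(\pi',\pi)$ is a square exactly when Frobenius, a $k$-cycle on the roots, is even. Hence $\res{\pi'}\pi_\xi=(-1)^{k-1}\xi(-1)^{\binom k2}$, which is Pellet's formula. The second formula now follows from the Hasse--Davenport relation and $\binom{kd}2-k\binom d2=d^2\binom k2$.
\end{proof}

\begin{lemma}\label{Reorder}
With $\vec d=\deg\vec f$, the coefficients $\chi(-1)^{v_i\deg h}a(\vec f,h)$ satisfy the axioms with the index $i$ moved to the last place. The coefficients $\chi(-1)^{(v+v_i)\deg h}a(\vec f,h)$ satisfy them with $i$ moved to the first place.
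\end{lemma}
\begin{proof}
By reciprocity, multiplying $a$ by $\chi(-1)^{M_{ij}\deg f_i\deg f_j}$ exchanges top and bottom in the two symbols of Axiom 1 that belong to the pair $\{i,j\}$. The other axioms are preserved, with each $\alpha_l$ multiplied by a sign.
\end{proof}

\section{Kubota Functional Equation}\label{Kubota}

\subsection{Single Variable Functional Equation}

Let $\eta$, $m>1$ and $n_{ij}$ be as in the introduction. In this subsection $i=r$, and all residue symbols use the character $\eta$. Put
\[
F=\prod_{j<r}f_j^{n_{rj}},\qquad\tilde a(\vec f,h)=\theta_\eta(\deg h)\,a(\vec f,h).
\]
A function $\varphi$ on monic polynomials has global and local series
\[
\D_\infty\varphi=\sum_h\varphi(h)|h|^{-1}y^{\deg h},\qquad\D_\pi\varphi=\sum_{e\ge0}\varphi(\pi^e)|\pi|^{-e}y^e.
\]
To treat them together, we attach parameters to each place:
\[
\begin{array}{llll}
\text{at }\infty:&t=q,&\epsilon=\eta(-1),&\gamma_j=g_{\eta^j};\\[2pt]
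\text{at }\pi:&t=|\pi|^{-1},&\epsilon=\eta(-1)^{\deg\pi},&\gamma_j=|\pi|^{-1}g_{\eta^j}(1,\pi).
\end{array}
\]
This defines $\gamma_j$ for $m\nmid j$, and then $\gamma_j\gamma_{-j}=\epsilon^jt$. For $m\mid j$ we set $\gamma_j=-t$. Note that $\epsilon^m=1$.

Fix a place and an integer $N$. For $e\in\Z$ let
\[
s=(2e-N-1)\%m,\qquad e^*=N-e-(N-2e)\%m.
\]
Then $e^*\equiv e\bmod m$, and $e\mapsto e^*$ is an involution. For a power series $B=\sum B_ey^e$, define $\partial_NB=\sum P_ey^e$ by
\[
P_e=B_e-\epsilon^{s(e-s)}\gamma_sB_{e-s}\quad\text{if }s\ne0,\qquad P_e=B_e\quad\text{if }s=0.
\]
The operator $\partial_N$ is injective and depends only on $N$ modulo $m$. Let
\[
V_N=\{B\in\C[[y]]:P_e=P_{e^*}\text{ for all }e\in\Z\}.
\]

We first check that membership in $V_N$ gives the functional equation. For $k\bmod m$ and $s=(2k-N-1)\%m$, put $\Gamma_{k,k}(y,N)=y^{1-m}$ if $s=0$, and otherwise
\[
\Gamma_{k,k}(y,N)=y^{1+s-m}\frac{1-t}{1-ty^m},\qquad
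\Gamma_{k,k-s}(y,N)=\epsilon^{s(k-s)}\gamma_s\,y\,\frac{1-y^{-m}}{1-ty^m}.
\]
All other entries are zero. Since $\epsilon^s=\epsilon^{N+1}$, these are the matrices of \cite[Propositions 3.1 and 3.2]{SW}, with $y=qx/g_\eta$ at $\infty$ and $y=(qx/g_\eta)^{\deg\pi}$ at $\pi$.

\begin{lemma}\label{Scattering}
Let $B\in V_N$, and let $B^{(k)}$ be the sum of its terms with exponent congruent to $k$ modulo $m$. Then $(1-ty^m)B^{(k)}$ is a polynomial, and
\begin{equation}\label{KFE}
B^{(k)}(y)=y^N\sum_{\ell\bmod m}\Gamma_{k,\ell}(y,N)B^{(\ell)}(1/y).
\end{equation}
\end{lemma}
\begin{proof}
The series $P=\partial_NB$ is a polynomial, since $e^*<0$ for $e>N$. Its symmetry reads $P^{(k)}(y)=y^{N+1+s-m}P^{(k)}(1/y)$. If $s=0$ then $B^{(k)}=P^{(k)}$ and we are done. Otherwise put $\ell=k-s$ and $u=\epsilon^{s\ell}\gamma_s$. The class $\ell$ has $m-s$ in place of $s$, and
\begin{equation}\label{Pair}
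P^{(k)}=B^{(k)}-uy^sB^{(\ell)},\qquad P^{(\ell)}=B^{(\ell)}-tu^{-1}y^{m-s}B^{(k)}.
\end{equation}
Therefore
\[
(1-ty^m)B^{(k)}=P^{(k)}+uy^sP^{(\ell)}=y^{N+1}\bigl(y^{s-m}P^{(k)}(1/y)+uP^{(\ell)}(1/y)\bigr).
\]
Substituting \eqref{Pair} on the right gives \eqref{KFE}.
\end{proof}

For $j\geq 0$ define the shift $(U_jB)(y)=y^jB(\epsilon^jy)$. For $N\ge0$ and $L=\lfloor N/m\rfloor$, put
\[
W_N=\sum_{l=0}^Ly^{ml}+\frac{\gamma_{N+1}y^{N+1}+ty^{m(L+1)}}{1-ty^m}.
\]

\begin{lemma}\label{Basis}
Let $N\ge0$.
\begin{enumerate}
\item[(a)] $\partial_NU_j=U_j\partial_{N-2j}$, and $U_jV_{N-2j}\subseteq V_N$.
\item[(b)] $W_N\in V_N$, and $\partial_NW_N=1$ if $N<m$.
\item[(c)] An element of $V_N$ is determined by its coefficients of index at most $N/2$. The series $U_jW_{N-2j}$ with $0\le j\le N/2$ form a basis of $V_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $(U_jB)_e=\epsilon^{j(e-j)}B_{e-j}$. Replacing $(e,N)$ by $(e-j,N-2j)$ preserves $s$ and lowers $e^*$ by $j$. The signs agree because $s(e-s)+j(e-s-j)=j(e-j)+s(e-j-s)$ and $\epsilon^{e^*}=\epsilon^e$.

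(b) If $m\mid N+1$, the fraction vanishes and $\partial_NW_N=W_N=\sum_{l=0}^Ly^{ml}$. Otherwise let $s=(N+1)\%m$. The series $W_N$ is supported on the classes $k=s$ and $\ell=0$, and \eqref{Pair} with $u=\gamma_{N+1}$ gives
\[
\partial_NW_N=\sum_{l=0}^Ly^{ml}-\gamma_{N+1}\sum_{l=0}^{L-1}y^{s+ml}.
\]
The involution $e\mapsto e^*$ reverses the order of the terms in each sum.

(c) If $B_e=0$ for $e\le N/2$, the same is true of $P_e$. Since $e+e^*\le N$, every $P_e$ vanishes, so $B=0$. The series $U_jW_{N-2j}$ lies in $V_N$ and begins with $y^j$.
\end{proof}

Next we realize this basis by Gauss sums. For any monic $F$, and monic $b$ with $b^2\mid F$, put
\[
w(F,h)=\sum_{u^m\mid h}|u|^{m-1}g_\eta(F,h/u^m),\qquad
w_b(F,h)=\eta(-1)^{\deg b\,\deg(h/b)}\,w(F/b^2,h/b).
\]
Here $u$ is monic, and $w_b(F,h)=0$ if $b\nmid h$. For $e\geq 1$, the number $|\pi|^{-e}g_\eta(\pi^N,\pi^e)$ is $1-t$ if $e\le N$ and $m\mid e$, is $\gamma_{N+1}$ if $e=N+1$, and is zero otherwise. The sum over $u$ divides the local series by $1-ty^m$. Hence $\D_\pi w(\pi^N,\cdot)=W_N$, and
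\begin{equation}\label{Shifts}
\D_\pi w_{\pi^j}(\pi^N,\cdot)=|\pi|^{-j}U_jW_{N-2j},\qquad
\D_\infty w_b(F,\cdot)=|b|^{-1}U_{\deg b}\,\D_\infty w(F/b^2,\cdot).
\end{equation}

The functions $\tilde a(\vec f,\cdot)$ and $w_b(F,\cdot)$ fail to be multiplicative by the same factor. It is the following product over ordered pairs of distinct primes:
\[
\kappa(F,h)=\prod_{\pi\ne\varpi}\res\varpi\pi^{v_\pi(h)(v_\varpi(h)-v_\varpi(F))}.
\]

\begin{lemma}\label{Factor}
There is a constant $c(\vec f)$, equal to $1$ if $\vec f=\pi^{\vec d}$, such that for all $h$
\[
\tilde a(\vec f,h)=c(\vec f)\,\kappa(F,h)\prod_\pi\tilde a(\vec f_\pi,h_\pi),\qquad
w_b(F,h)=\frac{\kappa(F,h)}{\kappa(F,b)}\prod_\pi w_{b_\pi}(F_\pi,h_\pi).
\]
\end{lemma}
\begin{proof}
The first formula is Axiom 1. Indeed $\chi^{M_{jr}}=\eta^{-n_{rj}}$ for $j<r$, and by reciprocity the factor $\theta_\eta$ changes $\chi^{M_{rr}}$ into $\eta$.

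The Chinese remainder theorem gives $g_\eta(F,h)=\kappa(F,h)\prod_\pi g_\eta(F_\pi,h_\pi)$. As $\kappa$ depends only on valuations modulo $m$, the second formula follows for $b=1$. For general $b\mid h$, let $j_\pi=v_\pi(b)$ and $k_\pi=v_\pi(h/b)$. Then
\[
\frac{\kappa(F,h)}{\kappa(F,b)\,\kappa(F/b^2,h/b)}
=\prod_{\pi\ne\varpi}\res\varpi\pi^{j_\pi k_\varpi-k_\pi j_\varpi}
=\prod_{\pi\ne\varpi}\eta(-1)^{j_\pi k_\varpi\deg\pi\deg\varpi}.
\]
This is the sign in the definition of $w_b$, divided by the product of the signs in the $w_{b_\pi}$.
\end{proof}

The next proposition is the functional equation of the Kubota series \cite{Ho,Pa}. We prove it directly, for a class of functions that is preserved by the Euclidean algorithm.

\begin{prop}\label{Euclid}
If $F$ is monic of degree $N$, then $\D_\infty w(F,\cdot)\in V_N$.
\end{prop}
\begin{proof}
Let $\mathcal R$ be the set of rational functions of negative degree, including $0$. For $\alpha=\nu/h\in\mathcal R$ in lowest terms, with $h$ monic, put $\hgt\alpha=\deg h$ and $\langle\alpha\rangle=\res\nu h$. For $\Phi\colon\mathcal R\to\C$ set
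\[
E(\Phi)=\frac1{1-y^m}\sum_{\alpha\in\mathcal R}\langle\alpha\rangle\,\Phi(\alpha)\,(y/q)^{\hgt\alpha}.
\]
Say that $\Phi$ has \emph{level} $N$ if $\Phi(\alpha+\delta)=\exp(T^N\delta)\Phi(\alpha)$ whenever $\deg\delta<-N$. The function $\Phi(\alpha)=\exp(F\alpha)$ has level $N$, and for it $E(\Phi)=\D_\infty w(F,\cdot)$. We show by induction on $N\geq 0$ that $E(\Phi)\in V_N$ for every $\Phi$ of level $N$.

Each nonzero $\alpha\in\mathcal R$ is uniquely of the form $c^2/(Q-\beta)$, where $Q$ is a polynomial of degree $d\ge1$, $c$ is its leading coefficient, and $\beta\in\mathcal R$. If $\beta=\nu/h$ has height $e$, then $\alpha=ch/H$ with $H=(Qh-\nu)/c$ monic. So $\hgt\alpha=d+e$, and reciprocity gives
\[
\langle\alpha\rangle=\eta(c)^{d+e}\epsilon^{e(d+e)}\res{-\nu/c}h=\eta(c)^d\epsilon^{de}\langle\beta\rangle.
\]
Writing $\Phi_Q(\beta)=\Phi(c^2/(Q-\beta))$, we obtain
\begin{equation}\label{Recursion}
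E(\Phi)=\frac{\Phi(0)}{1-y^m}+\sum_Q\eta(c)^dq^{-d}\,U_dE(\Phi_Q).
\end{equation}
For $\Phi=1$, only the degrees divisible by $m$ survive the sum over $c$, and \eqref{Recursion} becomes $(1-y^m)E(1)=1+(q-1)y^mE(1)$. Thus $E(1)=(1-qy^m)^{-1}$.

Now let $\Phi$ have level $N$. Adding $\delta$ to $\beta$ changes $c^2/(Q-\beta)$ by a function with the same leading term as $T^{-2d}\delta$. So if $2d\le N$, then $\Phi_Q$ has level $N-2d$, and the term of $Q$ in \eqref{Recursion} lies in $V_N$ by induction and Lemma \ref{Basis}(a). If $2d>N$, then $\Phi_Q$ is constant, and the terms of degree $d$ contribute $y^dE(1)$ times
\[
q^{-d}\sum_{\deg Q=d}\eta(c)^d\,\Phi(c^2/Q)=
\begin{cases}
0&d\le N,\\
\Phi(0)\,g_{\eta^d}&d=N+1,\\
\Phi(0)\sum_{c\neq0}\eta(c)^d&d>N+1.
\end{cases}
\]
In the first case, adding $zT^{2d-N-1}$ to $Q$ preserves $c$ and multiplies $\Phi(c^2/Q)$ by $\psi(-z)$. In the other two, $\Phi(c^2/Q)=\exp(cT^{N-d})\Phi(0)$. Hence the first term of \eqref{Recursion} and the terms with $2d>N$ add up to
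\[
\Phi(0)\left[\frac1{1-y^m}+\frac1{1-qy^m}\left(\gamma_{N+1}y^{N+1}+\frac{(q-1)y^{m(L+1)}}{1-y^m}\right)\right]=\Phi(0)\,W_N.
\]
When $m\mid N+1$ we have used $g_{\eta^{N+1}}=-1=\gamma_{N+1}+(q-1)$. Lemma \ref{Basis}(b) finishes the proof.
\end{proof}

The last ingredient compares the global and local series of a diagonal tuple.

\begin{lemma}\label{Linear}
Let $\pi$ be linear, and suppose that $\varphi(h)=\kappa(\pi^N,h)\,\varphi(h_\pi)\prod_{\varpi\ne\pi}w(1,h_\varpi)$ for all $h$. Then $\partial_N\D_\infty\varphi=\partial_N\D_\pi\varphi$, where the operators are taken at $\infty$ and at $\pi$ respectively.
\end{lemma}
\begin{proof}
On each side the coefficient of $y^e$ is a linear form in $\varphi(1),\dots,\varphi(\pi^e)$. For $j\ge0$ and $\mu=(N-2j)\%m$, the function $w_{\pi^j}(\pi^{2j+\mu},\cdot)$ satisfies the hypothesis by Lemma \ref{Factor}, and its local series begins with a nonzero multiple of $y^j$. So it suffices to treat these functions. By \eqref{Shifts} and Lemma \ref{Basis}(a),(b), this amounts to showing that $\D_\infty w(\pi^\mu,\cdot)=W_\mu$ for $0\le\mu<m$.

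Both series lie in $V_\mu$ and have constant term $1$. By Lemma \ref{Basis}(c), we need only check that the sum of $w(\pi^\mu,h)$ over $h$ of degree $e$ vanishes for $0<e\le\mu/2$. For such $h$,
\[
w(\pi^\mu,h)=g_\eta(\pi^\mu,h)=\sum_{\nu\ne0,\ \deg\nu<e}\res{\pi^{m-\mu}\nu}h\exp(\nu/T^e).
\]
Indeed, both sides are zero if $\pi\mid h$, and both equal $\res\pi h^{-\mu}g_\eta(1,h)$ otherwise. For fixed $\nu$, the symbol is a constant times a character of $h$ modulo $\pi\nu$, by reciprocity. This character is nontrivial because $0<m-\mu+v_\pi(\nu)<m$. Since $\deg(\pi\nu)\le e$, its sum over $h$ is zero.
\end{proof}

\begin{theorem}\label{KubotaSingle}
For every $\vec f$ and every prime $\pi$,
\[
\D_\infty\tilde a(\vec f,\cdot)\in V_{\deg F}\quad\text{at }\infty,\qquad
\D_\pi\tilde a(\vec f_\pi,\cdot)\in V_{v_\pi(F)}\quad\text{at }\pi.
\]
In particular these series are rational, with denominator dividing $1-ty^m$, and satisfy \eqref{KFE}.
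\end{theorem}

By Lemma \ref{Factor}, using $\vec f$ instead of $\vec f_\pi$ in the local series only multiplies it by a constant and rescales $y$ by $\res{F/F_\pi}{\pi}^{-1}$.

\begin{proof}
\emph{Step 1: reduction to the prime $T$.} Let $\rho=\res{\pi'}\pi$. By Axiom 3 and Lemma \ref{Lift}, the series $\D_\pi\tilde a(\pi^{\vec d},\cdot)$ arises from $\D_T\tilde a(T^{\vec d},\cdot)$ over $\F_\pi$ by the substitution $y\mapsto\rho y$, up to a constant factor which is $1$ when $\vec d=0$. In passing from $T$ over $\F_\pi$ to $\pi$, the parameter $\gamma_j$ is multiplied by $\rho^j$, while $t$ and $\epsilon$ are unchanged. So the substitution carries $W_N$ to $W_N$, and hence $V_N$ to $V_N$.

\emph{Step 2: $\tilde a(\vec1,h)=w(1,h)$.} We induct on $e=\deg h$. The cases $e\le1$ are Axiom 2. For $e\ge2$, the function $R(h)=q^{-e}(\tilde a(\vec1,h)-w(1,h))$ vanishes unless $h$ is diagonal, by induction, Step 1 and Lemma \ref{Factor}. The local series of $w(1,\cdot)$ is $W_0$. So is the global series, by Proposition \ref{Euclid}, because $V_0=\C W_0$. The coefficient of $y^e$ in $W_0$ is $0$, $t^l$ or $\gamma_1t^l$ with $l\ge1$. It has weight at least $2$ at $\infty$, and at most $-2$ at $T$. With \eqref{weights}, this shows that Lemma \ref{Diagonal} applies with $c=1$. In particular, the local assertion holds for $\vec d=0$.

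\emph{Step 3: the local assertions for $\vec f$ imply the global one.} By Lemma \ref{Basis}(c) and \eqref{Shifts}, the local assertion says that, on powers of $\pi$, the function $\tilde a(\vec f_\pi,\cdot)$ is a linear combination of the $w_{\pi^j}(F_\pi,\cdot)$ with $\pi^{2j}\mid F$. For almost all $\pi$ it is $w(1,\cdot)$, by Step 2. Multiplying out in Lemma \ref{Factor}, we find constants $c_b$ with
\[
\tilde a(\vec f,h)=\sum_{b^2\mid F}c_b\,w_b(F,h)\qquad\text{for all }h.
\]
Each $\D_\infty w_b(F,\cdot)$ lies in $V_{\deg F}$, by \eqref{Shifts}, Proposition \ref{Euclid} and Lemma \ref{Basis}(a).

\emph{Step 4: the local assertion for $\pi^{\vec d}$.} We induct on $A=\sum d_j\ge1$. By Step 1 we may take $\pi=T$. Let $N=\sum n_{rj}d_j$, and for $\vec f$ of degree $\vec d$ write
\[
\partial_N\D_\infty\tilde a(\vec f,\cdot)=\sum_eP_e(\vec f)y^e,\qquad
\partial_N\D_T\tilde a(T^{\vec d},\cdot)=\sum_ep_ey^e.
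\]
Fix $e$ with $e\ne e^*$, and let $R=P_e-P_{e^*}$. If $\vec f$ is not diagonal, then $R(\vec f)=0$ by induction and Step 3. If $\vec f$ is diagonal, then $R(\vec f)=p_e-p_{e^*}$ by Lemma \ref{Linear}, whose hypothesis follows from Lemma \ref{Factor} and Step 2.

By \eqref{weights}, the coefficients of $\sum_{\vec f}\D_\infty\tilde a(\vec f,\cdot)$ have weights $>A+1$, and those of $q\D_T\tilde a(T^{\vec d},\cdot)$ have weights $<A+1$. The one exception is the constant term when $A=1$, which is $q$ in both. Since $\gamma_s$ has weight $1$ at $\infty$ and weight $-1$ at $T$, the same bounds hold after applying $\partial_N$, with the same exception. But $A=1$ implies $N<m$ and so $0^*=0$; the exceptional index is therefore neither $e$ nor $e^*$. Lemma \ref{Diagonal} gives $p_e=p_{e^*}$.
\end{proof}

\subsection{Multivariable Functional Equation}

The index $i$ is now arbitrary. Multivariable identities are identities of power series in the $x_j$ with $j\ne i$, whose coefficients are rational functions of $x_i$. In them, $v$ and $v_i$ are computed from $\vec k$.

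\begin{theorem}\label{KubotaMulti}
Let $q\equiv1\bmod4$, $K=\sum_{j\ne i}n_{ij}k_j$ and $y=qx_i/g_\eta$, and let $\sigma_i$ be given by \eqref{sigmaK}. With the parameters at $\infty$,
\[
Z(\vec x,\vec k;M)=\sum_{\ell\bmod n}\chi(-1)^{v_i(k_i+\ell)}\,\bigl(S^{k_i+\ell-K}\Gamma_{k_i,\ell}\bigr)(y,K)\;Z(\sigma_i\vec x,\vec k[\ell];M).
\]
The same holds for $Z_\pi$ with the parameters at $\pi$, and with $y$ and $\chi(-1)$ raised to the power $\deg\pi$. If $q\equiv3\bmod4$, both equations hold once each coefficient is multiplied by $(-1)^{\deg f_i(\deg f_i-1)/2}$.
\end{theorem}
\begin{proof}
Lemma \ref{Reorder} reduces us to $i=r$ and accounts for the power of $\chi(-1)$. Let $B=\D_\infty\tilde a(\vec f,\cdot)$ and $N=\deg F\equiv K\bmod n$. The contribution of $\vec f$ to $Z$ is $(S^{k_r}B)(y)\prod_{j<r}x_j^{\deg f_j}$. The map $\sigma_r$ inverts $y$ and multiplies the monomial by $y^N$. Since $m\mid n$, applying $S^{k_r}$ to \eqref{KFE} gives
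\[
(S^{k_r}B)(y)=\sum_{\ell\bmod n}\bigl(S^{k_r+\ell-K}\Gamma_{k_r,\ell}\bigr)(y,K)\;y^N(S^\ell B)(1/y).
\]
Now sum over $\vec f$. The local equation follows in the same way from $\D_\pi\tilde a(\pi^{\vec d},\cdot)$.
\end{proof}

\section{Dirichlet Functional Equation}\label{Dirichlet}

\subsection{Single Variable Functional Equation}

Assume $M_{ii}=0$. In this subsection $i=1$. Write $a'$ for the coefficients attached to $M'$, and use primes in the same way for the objects built from them. Let $\lambda_j=\chi^{M_{ij}}$, and now put
\[
F=\prod_{j\in J}f_j,\qquad\tilde F=\prod_{j\in J}f_j^{M_{ij}},\qquad
C(\vec d)=\prod_{j\in J}\theta_{\lambda_j}(d_j)\prod_{\substack{j<l\\ j,l\in J}}\lambda_j(-1)^{d_jd_l}.
\]
Given $\vec d$, let $N=\sum_{j\in J}d_j$ and $\Lambda=\chi^v$. Let $b=1$ if $\Lambda$ is trivial and $b=0$ otherwise. The involution is now $e^*=N-1+b-e$. For $\vec f$ of degree $\vec d$ and $X=x^{\deg\pi}$, define $D$, $D_\pi$, $P_e$ and $p_e$ by
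\begin{align*}
D(x,\vec f)&=\sum_ha(\vec f,h)x^{\deg h}=(1-qx)^{-b}\sum_eP_e(\vec f)x^e,\\
D_\pi(x,\pi^{\vec d})&=\sum_ea(\pi^{\vec d},\pi^e)X^e=(1-X)^{-b}\sum_ep_eX^e.
\end{align*}
The relations to be proved, for all $e\in\Z$, are
\begin{align}
q^{e^*}g_\Lambda^{1-b}\,P_e(\vec f)&=C(\vec d)\,P'_{e^*}(\vec f),\label{G}\\
|\pi|^{e^*}g_\Lambda(1,\pi)^{1-b}\,p_e&=C(\vec d\deg\pi)\,p'_{e^*}.\label{L}
\end{align}

\begin{lemma}\label{Unit}
We have $a(\vec1,h)=1$. Hence $a(\vec f,uh)=\res u{\tilde F}_\chi a(\vec f,h)$ for monic $u$ coprime to $hf_2\cdots f_r$. The same holds for $a'$ with $\bar\chi$ in the symbol.
\end{lemma}
\begin{proof}
Induct on $e=\deg h$. For $e\ge2$, Axioms 1 and 3 show that $R(h)=a(\vec1,h)-1$ vanishes unless $h$ is diagonal. By \eqref{weights}, Lemma \ref{Diagonal} applies with $c=e+1$. The rest is Axiom 1.
\end{proof}

Say that $\vec f$ has the \emph{Fourier property} if $\phi_{\vec f}=a(\vec f,\cdot)$ and $\phi'_{\vec f}=a'(\vec f,\cdot)$ depend only on the argument modulo $F$, and
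\[
\hat\phi_{\vec f}=C(\deg\vec f)\,\phi'_{\vec f},\qquad\text{where}\quad\hat\phi(h)=\sum_{\nu\bmod F}\phi(\nu)\exp(\nu h/F).
\]
In that case, choosing monic representatives to which Lemma \ref{Unit} applies, we see that
\begin{equation}\label{Homog}
\phi_{\vec f}(u\nu)=\res u{\tilde F}_\chi\phi_{\vec f}(\nu)\qquad\text{for every unit $u$ modulo $F$}.
\end{equation}

\begin{lemma}\label{PrimePower}
If \eqref{L} holds for all $e$, then $\pi^{\vec d}$ has the Fourier property.
\end{lemma}
\begin{proof}
Let $\Lambda_e$ be the function supported on multiples of $\pi^e$ with $\Lambda_e(\pi^eu)=\res u\pi_\Lambda$ if $b=0$, and $\Lambda_e(\pi^eu)=1$ if $b=1$. By Lemma \ref{Unit}, $\phi=\sum p_e\Lambda_e$ and $\phi'=\sum p'_e\overline{\Lambda_e}$. By \eqref{L}, only terms with $e,e^*\ge0$ occur. For these, $\Lambda_e$ is a function modulo $\pi^N$, and
\[
\hat\Lambda_e(h)=\sum_{u\bmod\pi^{N-e}}\Lambda_0(u)\exp(uh/\pi^{N-e})=|\pi|^{e^*}g_\Lambda(1,\pi)^{1-b}\,\overline{\Lambda_{e^*}}(h).
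\]
Multiply by $p_e$, sum over $e$, and use \eqref{L}.
\end{proof}

\begin{lemma}\label{Product}
If $\vec f$ and $\vec g$ are coprime and have the Fourier property, then so does $\vec f\vec g$.
\end{lemma}
\begin{proof}
Let $\vec d$ and $\vec d'$ be their degrees, and let $G,\tilde G$ be attached to $\vec g$ as $F,\tilde F$ are to $\vec f$. Put
\[
[j,l]=\Res(f_j,g_l)\Res(g_j,f_l),\qquad c_M=\prod_{2\le j\le l}\chi([j,l])^{M_{jl}}.
\]
Split $h$ into its part supported on the primes of $\vec g$ and the remaining part. Axiom 1 and Lemma \ref{Unit} then give $\phi_{\vec f\vec g}=c_M\phi_{\vec f}\phi_{\vec g}$, and likewise for $M'$. Writing $\nu=G\nu_1+F\nu_2$ and using \eqref{Homog}, we get
\[
\hat\phi_{\vec f\vec g}=c_M\res G{\tilde F}_\chi\res F{\tilde G}_\chi\hat\phi_{\vec f}\,\hat\phi_{\vec g}
=\Bigl(\frac{c_M}{c_{M'}}\prod_{j,l\in J}\lambda_j([l,j])\Bigr)C(\vec d)\,C(\vec d')\,\phi'_{\vec f\vec g}.
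\]
By the definition of $M'$ and reciprocity, the factor in parentheses is
\[
\prod_j\xi([j,j])\prod_{j<l}\lambda_j\Bigl(\frac{[l,j]}{[j,l]}\Bigr)
=\prod_j\xi(-1)^{d_jd_j'}\prod_{j<l}\lambda_j(-1)^{d_jd_l'+d_j'd_l}
=\frac{C(\vec d+\vec d')}{C(\vec d)\,C(\vec d')},
\]
with all indices in $J$.
\end{proof}

\begin{lemma}\label{Poisson}
If $\vec f$ has the Fourier property, then \eqref{G} holds for all $e$. If moreover $\tilde F$ is not an $n$th power, then $D(x,\vec f)$ is a polynomial.
\end{lemma}
\begin{proof}
Let $B_e$ and $\hat B_e$ be the sums of $\phi=\phi_{\vec f}$ and of $\hat\phi$ over monic polynomials of degree $e$. Let $\Sigma_e=\sum_{\deg\nu<e}\phi(\nu)$, always including $\nu=0$. For $e\ge N$ we have $B_e=\Sigma_e=q^{e-N}\hat\phi(0)$. By \eqref{Homog} this is zero unless $\tilde F$ is an $n$th power, which proves the second claim. Also $\phi(c\nu)=\Lambda(c)\phi(\nu)$ for $c\in\F_q^*$. So $\Sigma_e=0$ if $b=0$, and $\Sigma_{e+1}=\Sigma_e+(q-1)B_e$ if $b=1$.

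For $e\ge0$ and $\deg\nu<N$, the sum of $\exp(\nu h/F)$ over monic $h$ of degree $e$ is $q^e\exp(T^e\nu/F)$ if $\deg\nu<N-e$, and is zero otherwise. Hence
\[
q^{-e}\hat B_e=g_\Lambda B_{N-1-e}+\Sigma_{N-1-e}.
\]
This also holds for $e<0$, where both sides vanish. If $b=0$, it says $\hat B_e=q^eg_\Lambda B_{e^*}$. If $b=1$, subtracting the same identity for $e-1$ gives $\hat B_e-q\hat B_{e-1}=q^e(B_{e^*}-qB_{e^*-1})$. In either case this is \eqref{G} with $e$ and $e^*$ exchanged.
\end{proof}

\begin{theorem}\label{DirichletSingle}
For every $\vec f$ of degree $\vec d$, the series $D(x,\vec f)$ is a polynomial unless $\tilde F$ is an $n$th power, in which case $(1-qx)D(x,\vec f)$ is a polynomial. For every prime $\pi$, the series $(1-X)^bD_\pi(x,\pi^{\vec d})$ is a polynomial. Moreover
\begin{align*}
D(x,\vec f)&=C(\vec d)\,g_\Lambda^{b-1}\,x^N\,\Theta(x)\,D'\bigl(\tfrac1{qx},\vec f\bigr),
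&\Theta(x)&=\frac1x\Bigl(\frac{x-1}{1-qx}\Bigr)^b,\\
D_\pi(x,\pi^{\vec d})&=C(\vec d\deg\pi)\,g_\Lambda(1,\pi)^{b-1}X^N\Theta_\pi(X)\,D'_\pi\bigl(\tfrac1{qx},\pi^{\vec d}\bigr),
&\Theta_\pi(X)&=\frac1X\Bigl(\frac{X-|\pi|^{-1}}{1-X}\Bigr)^b.
\end{align*}
\end{theorem}

In \cite{SW} the index $i$ is placed last. By Lemma \ref{Reorder}, that replaces $x$ by $\chi(-1)^vx$.

\begin{proof}
The relations \eqref{G} and \eqref{L} force $P_e$ and $p_e$ to vanish when $e^*<0$, and the two displayed equations are their generating series. By Lemmas \ref{PrimePower}--\ref{Poisson}, it is therefore enough to prove \eqref{L}. We induct on $A$. The case $A=0$ is Lemma \ref{Unit}.

Let $A\ge1$, and first take $\pi=T$. Let $R(\vec f)$ be the difference between the two sides of \eqref{G}. If $\vec f$ is not diagonal, then $R(\vec f)=0$ by induction and Lemmas \ref{PrimePower}--\ref{Poisson}. For a linear prime $\varpi$, Lemma \ref{Unit} gives
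\[
D(x,\varpi^{\vec d})=D_\varpi(x,\varpi^{\vec d})\sum_{\varpi\nmid u}\res u\varpi_\Lambda x^{\deg u}=D_T(x,T^{\vec d})\Bigl(\frac{1-x}{1-qx}\Bigr)^b.
\]
So on diagonal tuples $P_e=p_e$, and likewise $P'_e=p'_e$. Thus $R_0$ is the difference between the two sides of \eqref{L}.

By \eqref{weights}, $\sum_{\vec f}P_e$ has weights $>A+e+1$ and $qp_e$ has weights $<A+e+1$, unless $A=1$ and $e=0$. The same holds for $M'$. As $C(\vec d)$ has weight $N$ and $e+e^*=N-1+b$, Lemma \ref{Diagonal} applies with $c=A+N+e^*+1$, unless $A=1$ and $0\in\{e,e^*\}$. In that case $N+b=1$, so $e=e^*=0$. Then \eqref{L} holds because $p_0=p'_0=1$ and $C(\vec d)=g_\Lambda^{1-b}$.

For general $\pi$, note that $\sum d_jM'_{jj}\equiv\sum d_jM_{jj}+v+Nn/2\bmod n$. By Axiom 3 and Lemma \ref{Lift}, each side of \eqref{L} at $\pi$ is $\res{\pi'}\pi_\chi^{v+\sum d_jM_{jj}}$ times the same side at $T$ over $\F_\pi$. This completes the induction.
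\end{proof}

\subsection{Multivariable Functional Equation}

The index $i$ is again arbitrary. Let $\omega(\vec d)=C(\vec d)\prod_{j\in J}g_{\lambda_j}^{-d_j}=\pm1$. If $q\equiv1\bmod4$, this sign depends only on $\vec d$ modulo $2$. If $q\equiv3\bmod4$, it depends on $\vec d$ modulo $4$, and $4\nmid n$. In that case the congruences $k_j$ for $j\ne i$ must be read modulo $2n$ for $\omega(\vec k)$ to be defined, here and in \cite{SW}.

\begin{theorem}\label{DirichletMulti}
Suppose $M_{ii}=0$. Let $K=\sum_{j\in J}k_j$, and let $\sigma_i$ be given by \eqref{sigmaD}. Then
\[
Z(\vec x,\vec k;M)=\omega(\vec k)\,g_\Lambda^{b-1}\sum_{\ell\bmod n}\chi(-1)^{(v+v_i)(k_i+\ell)}\,\bigl(S^{k_i+\ell-K}\Theta\bigr)(x_i)\;Z(\sigma_i\vec x,\vec k[\ell];M').
\]
The same holds for $Z_\pi$ with $\omega(\vec k\deg\pi)$, $g_\Lambda(1,\pi)$, $\chi(-1)^{\deg\pi}$ and $(S^{k_i+\ell-K}\Theta_\pi)(x_i^{\deg\pi})$ in place of $\omega(\vec k)$, $g_\Lambda$, $\chi(-1)$ and $(S^{k_i+\ell-K}\Theta)(x_i)$.
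\end{theorem}
\begin{proof}
Lemma \ref{Reorder} reduces us to $i=1$. It gives the same sign for $M$ and $M'$, and so accounts for the power of $\chi(-1)$. The map $\sigma_1$ multiplies $\prod_{j>1}x_j^{d_j}$ by $\omega(\vec d)C(\vec d)x_1^N$, and $N\equiv K\bmod n$. Apply $S^{k_1}$ to the equations of Theorem \ref{DirichletSingle}, in the variable $x$ or $X$, and sum over $\vec f$ or $\vec d$ as in the proof of Theorem \ref{KubotaMulti}.
\end{proof}

\end{document}
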